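\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\mcls}{\mathcal{S}}
\newcommand{\whT}{\widehat{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\title[Zero entropy optimization: a short proof]{A short proof of zero entropy for optimizing measures over an expanding circle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gao and Shen: over a real analytic expanding circle map, a real analytic potential that has an optimizing measure of positive entropy is analytically cohomologous to a constant. The main observation is that, for any other potential, all but countably many pasts have a bounded number of futures in the support of an optimizing measure. The transversality needed for this is proved by a direct approximation argument.
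\end{abstract}

\maketitle

\section{Introduction}

Let $T:\R/\Z\to\R/\Z$ be a smooth map which is \emph{expanding}, in the sense that $\min|(T^n)'|$ grows exponentially with $n$. Write $\mathcal{M}(T)$ for the set of its invariant Borel probability measures. For a continuous potential $f:\R/\Z\to\R$, put
\[
\beta(f)=\max_{\mu\in\mathcal{M}(T)}\int f\dif\mu .
\]
A measure attaining this value is \emph{maximizing} for $f$. A measure is \emph{optimizing} if it is maximizing for $f$ or for $-f$.

Optimizing measures of regular potentials are expected to have low complexity. Bousch \cite{Bou00} showed that they are Sturmian for the translates of the cosine over the doubling map. For a generic Lipschitz potential they have zero entropy by Morris \cite{Mor08}, and are even periodic by Contreras \cite{Con16}. Jenkinson \cite[Problem~3.12]{Jen06} asked whether a measure of positive entropy can be the unique maximizing measure of an analytic potential. Gao and Shen \cite{GS} answered this with the following theorem, of which we give a simpler proof.

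\begin{maintheorem}[Gao--Shen]
Suppose that the expanding map $T:\R/\Z\to\R/\Z$ and the potential $f:\R/\Z\to\R$ are both real analytic. Then
\begin{itemize}
\item either $f=g\circ T-g+c$ for some real analytic $g:\R/\Z\to\R$ and some $c\in\R$;
\item or $h_T(\mu)=0$ for every optimizing measure $\mu$ of $f$.
\end{itemize}
\end{maintheorem}

In the first case $f$ is called \emph{analytically cohomologous to a constant}.

The theorem is an ingredient in the work of Gao, Shen and Zhang \cite{GSZ25} on typical periodic optimization. Bianchi, Huang, Li and Sun \cite{BHLS26} proved an analogue for Lyapunov maximizing measures of hyperbolic rational maps. For linear $T$, B.~Gao and R.~Gao \cite{GG26} obtained a second proof, as a corollary of a stronger rigidity theorem for coboundaries. They quote the transversality theorem of \cite{GS}, and combine it with sublevel set estimates and with entropy estimates for a relatively independent joining.

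Our proof also starts from transversality, which we prove from scratch. Let $T$ and $f$ be as in the Main Theorem, and let $d$ be the degree of $T$, so that $|d|\ge2$. After conjugating by a rotation, $T$ has a lift $\whT:\R\to\R$ with $\whT(0)=0$. We regard functions on $\R/\Z$ as $1$-periodic functions on $\R$. Put
\[
I=\{0,\dots,d-1\}\ \text{ if } d>0,\qquad I=\{d,\dots,-1\}\ \text{ if } d<0,
\]
and let $\tau=\whT^{-1}$ and $\tau_i(x)=\tau(x+i)$. The intervals $\tau_i([0,1])$, $i\in I$, tile $[0,1]$. A \emph{past} is an element $\bi=(i_n)_{n\ge1}$ of the compact space $\Sigma=I^{\mathbb{N}}$. Following \cite{GS}, we attach to it the maps $\tau_{\bi,n}=\tau_{i_n}\circ\cdots\circ\tau_{i_1}$ and the real analytic function
\[
h_{\bi}(x)=\sum_{n=1}^\infty\big(f(\tau_{\bi,n}(x))-f(\tau_{\bi,n}(0))\big),\qquad x\in\R .
\]

\begin{thm}[Uniform transversality]\label{thm:trans}
If $f$ is not analytically cohomologous to a constant, then there is an integer $M\ge1$ such that, for all distinct $\bi,\bj\in\Sigma$, the function $h_{\bi}'-h_{\bj}'$ has fewer than $M$ zeros in $[0,1]$.
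\end{thm}

The essential point is that $h_{\bi}\not\equiv h_{\bj}$, and this is due to Gao and Shen \cite[Theorem~1.1]{GS}. Passing from there to a bound on zeros by compactness is a known step; see \cite[\S5]{RS21} and \cite[Lemma~3.3]{GG26}. From \cite[Lemmas~2.2, 2.4 and 2.6]{GS} we keep two ideas: a coincidence $h_{\bi}\equiv h_{\bj}$ is a translation symmetry that can be iterated, and it should be tested on increments over integer steps, which obey a scaling law. We then conclude by B\'ezout's identity. This replaces the linearizing conjugacy, the Fourier analysis on the solenoid and the martingale argument of \cite{GS}. We do not treat the weighted H\"older version \cite[Theorem~2.1]{GS}, which the Main Theorem does not need.

The main new step is the deduction of zero entropy from Theorem~\ref{thm:trans}. Let $\mcls_{\bi}$ be the set of points whose backward orbit along $\bi$ lies in the support of a given maximizing measure. After adding suitable constants, all the functions $h_{\bi}$ lie below a single function, a sub-action, and $h_{\bi}$ touches it on $\mcls_{\bi}$. Hence the graphs of $h_{\bi}$ and $h_{\bj}$ meet over every interval that intersects both $\mcls_{\bi}$ and $\mcls_{\bj}$. So $M+1$ disjoint rational intervals that all intersect $\mcls_{\bi}$ determine $\bi$, and therefore
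\[
\#\mcls_{\bi}\le M\quad\text{for all but countably many }\bi .
\]
The past thus determines the future up to $M$ choices, and the entropy vanishes. This replaces the two orders on pasts, the measurability lemma and the appeal to Ledrappier--Young theory in \cite[\S3]{GS}. It also applies directly to maps of either orientation and to any support, so no passage to an iterate is required.

We prove Theorem~\ref{thm:trans} in \S\ref{sec:trans} and the Main Theorem in \S\ref{sec:main}. Only textbook facts from analysis and entropy theory are used without proof.

\section{A uniform transversality result}\label{sec:trans}

\subsection{Statement of result}
From $\whT(x+1)=\whT(x)+d$ we get, by induction on $n$,
\begin{equation}\label{eq:lift}
\tau^n(x+md^n)=\tau^n(x)+m\quad(m\in\Z),\qquad
\tau_{\bi,n}(x)=\tau^n(x+a_n(\bi)),
\end{equation}
where $a_n(\bi)=i_1+i_2d+\dots+i_nd^{n-1}$. We shall compare each $h_{\bi}$ with translates of the single function
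\[
h=\sum_{n=1}^\infty\big(f\circ\tau^n-f(0)\big).
\]

\begin{lem}\label{lem:est}
There are $C>0$, $\theta\in(0,1)$ and a strip $\Omega=\{|\operatorname{Im}z|<\delta\}$ such that $h$ and all $h_{\bi}$ extend holomorphically to $\Omega$ and, for every $n\ge0$, we have $|(\tau^n)'|\le C\theta^n$ on $\R$ and
\begin{align}
|h_{\bi}'(z)-h'(z+a_n(\bi))|&\le C\theta^n && (z\in\Omega,\ \bi\in\Sigma),\label{eq:approx}\\
|h'(z+m)-h'(z)|&\le C\theta^n && (z\in\Omega,\ m\in d^n\Z).\label{eq:period}
\end{align}
\end{lem}

\begin{proof}
The bound on $(\tau^n)'$ holds because $T$ is expanding. Let $u_n=(f\circ\tau^n)'$, which has period $d^n$ by \eqref{eq:lift}. Choose $r\ge1$ with $|(\tau^r)'|\le1/4$ on $\R$. On a thin enough strip $\Omega$, the periodic analytic functions $u_0,\dots,u_{r-1}$ and $(\tau^r)'$ are holomorphic and bounded, and $|(\tau^r)'|\le1/2$. As $\tau^r$ is real on $\R$, it maps $\Omega$ into itself. The relation $u_{n+r}=(u_n\circ\tau^r)\cdot(\tau^r)'$ now extends every $u_n$ to $\Omega$, with $\sup_\Omega|u_n|$ decaying exponentially. Hence
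\[
h'(z)=\sum_{k\ge1}u_k(z),\qquad h_{\bi}'(z)=\sum_{k\ge1}u_k(z+a_k(\bi))
\]
converge uniformly on $\Omega$, with exponentially small tails. In both \eqref{eq:approx} and \eqref{eq:period} the first $n$ terms cancel by periodicity.
\end{proof}

Shifting the index in the series for $h$ gives
\begin{equation}\label{eq:coh}
f=h\circ\whT-h+f(0).
\end{equation}
So $f$ is analytically cohomologous to a constant as soon as $h$ is $1$-periodic.

\begin{prop}\label{prop:periodic}
If $h_{\bi}'\equiv h_{\bj}'$ for some $\bi,\bj\in\Sigma$ with $i_1\ne j_1$, then $h$ is $1$-periodic.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:trans} assuming Proposition~\ref{prop:periodic}]
By \eqref{eq:approx}, the map $\bi\mapsto h_{\bi}'$ is continuous for the supremum norm on $\Omega$. So the family $\{h_{\bi}'-h_{\bj}':i_1\ne j_1\}$ is compact. By Proposition~\ref{prop:periodic} and \eqref{eq:coh}, it does not contain the zero function. Given a member $\varphi$, choose a closed rectangle in $\Omega$ with $[0,1]$ in its interior and with no zero of $\varphi$ on its boundary. By Rouch\'e's theorem, all members close to $\varphi$ have as many zeros in the rectangle as $\varphi$ has. By compactness, there is $M$ such that every member has fewer than $M$ zeros in $[0,1]$.

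If $\bi$ and $\bj$ first differ at position $n+1$, then
\[
h_{\bi}-h_{\bj}=(h_{\sigma^n\bi}-h_{\sigma^n\bj})\circ\tau_{\bi,n}+\mathrm{const},
\]
where $\sigma$ is the shift on $\Sigma$. Since $\tau_{\bi,n}$ is a diffeomorphism from $[0,1]$ onto a subinterval of $[0,1]$, the same $M$ works for this pair.
\end{proof}

\subsection{Almost periods}
The hypothesis of Proposition~\ref{prop:periodic} gives integers $c_n$ that are almost periods of $h'$ and are not divisible by $d$. Their multiples modulo $d^n$ are dense enough to force $h(x+1)-h(x)$ to be constant.

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Let $P(x)=h(x+1)-h(x)$. By \eqref{eq:coh}, the function $h\circ\whT^N-h$ is $1$-periodic for every $N\ge1$. Comparing its values at $\tau^N(t)$ and at $\tau^N(t)+1$ gives
\begin{equation}\label{eq:scale}
P(\tau^N(t))=h(t+d^N)-h(t)=\int_0^{d^N}h'(t+s)\dif s .
\end{equation}
Put $c_n=a_n(\bj)-a_n(\bi)$. By \eqref{eq:approx} and the hypothesis, $|h'(s+c_n)-h'(s)|\le2C\theta^n$ for all $s\in\R$. Hence $|h'(s+kc_n)-h'(s)|\le2|k|C\theta^n$ for all $k\in\Z$. Using \eqref{eq:scale} at $t=kc_n$ and at $t=0$, we obtain
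\begin{equation}\label{eq:limit}
\lim_{n\to\infty}P(\tau^N(kc_n))=P(0)\qquad\text{for all }N\ge1,\ k\in\Z .
\end{equation}

Fix $x\in\R$ and $\ell\ge1$. Since $i_1\ne j_1$, no $c_n$ is divisible by $d$, so
\[
\gcd(c_n,d^n)\le\gcd(c_n,d)^n\le(|d|/2)^n .
\]
We can therefore fix $N>\ell$ with $\gcd(c_{N+\ell},d^{N+\ell})\le|d|^{N-\ell}$. By B\'ezout's identity there are integers $m$ and $k$ such that
\[
|m-\whT^N(x)|\le|d|^{N-\ell}\qquad\text{and}\qquad m\equiv kc_{N+\ell}\pmod{d^{N+\ell}} .
\]
The point $y=\tau^N(m)$ has the following two properties.
\begin{itemize}
\item $|y-x|\le C\theta^\ell$. Indeed, $\tau^{N-\ell}$ is monotone, so by \eqref{eq:lift} it sends $m$ and $\whT^N(x)$ to points at distance at most $1$. Now apply $\tau^\ell$.
\item $|P(y)-P(0)|\le C\theta^\ell$. Indeed, for $n\ge N+\ell$ we have $m\equiv kc_n\pmod{d^{N+\ell}}$, so $y-\tau^N(kc_n)\in d^\ell\Z$ by \eqref{eq:lift}. Integrating \eqref{eq:period} over a unit interval gives $|P(y)-P(\tau^N(kc_n))|\le C\theta^\ell$. Now let $n\to\infty$ and use \eqref{eq:limit}.
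\end{itemize}
Letting $\ell\to\infty$, we get $P(x)=P(0)$ by continuity. Thus $P$ is constant, and \eqref{eq:scale} with $N=1$ reads $P=dP$. Hence $P=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Assume from now on that $f$ is not analytically cohomologous to a constant, and let $M$ be given by Theorem~\ref{thm:trans}. Since $f$ may be replaced by $-f$, it is enough to consider a maximizing measure $\mu$ and to show that $h_T(\mu)=0$.

\subsection{Strategy of the proof}
Let $S$ be the support of $\mu$, viewed as a closed $1$-periodic subset of $\R$. Consider the closed set
\[
\mcls=\{(\bi,x)\in\Sigma\times[0,1]:\ \tau_{\bi,n}(x)\in S\text{ for all }n\ge1\}
\]
and its sections $\mcls_{\bi}=\{x:(\bi,x)\in\mcls\}$. The Main Theorem follows from the next statement, which is proved in \S\ref{subsec:complexity}.

\begin{prop}\label{prop:countable}
The set of $\bi\in\Sigma$ for which $\mcls_{\bi}$ has more than $M$ points is at most countable.
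\end{prop}

\subsection{Proof of the Main Theorem assuming Proposition~\ref{prop:countable}}
Besides the natural extension and the generator theorem, we use three standard facts; see for example \cite{VO16}. Here $H$ denotes Shannon entropy.
\begin{itemize}
\item[(a)] The entropy of an invariant measure is the average of the entropies of its ergodic components.
\item[(b)] An ergodic measure with an atom is carried by a periodic orbit, and so has zero entropy.
\item[(c)] The entropy $\lim_n\frac1nH(\eps_1,\dots,\eps_n)$ of a finite-valued stationary process $(\eps_n)_{n\in\Z}$ equals $H(\eps_0\mid\eps_{-1},\eps_{-2},\dots)$.
\end{itemize}

\begin{proof}[Proof of the Main Theorem]
Suppose that $h_T(\mu)>0$. By (a), there is an ergodic measure $\nu$ carried by $S$ with $h_T(\nu)>0$. Its natural extension is an ergodic stationary process $(x_n)_{n\in\Z}$ in which $x_{n+1}=T(x_n)$ and each $x_n$ has law $\nu$. By (b), $\nu(\{0\})=0$, so we may take $x_n\in S\cap(0,1)$ for all $n$.

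Let $\eps_n=\lfloor\whT(x_n)\rfloor\in I$, so that $x_n=\tau_{\eps_n}(x_{n+1})$. The digits $\eps_0,\dots,\eps_{n-1}$ determine $x_0$ up to an error $C\theta^n$. By the generator theorem, the process $(\eps_n)$ therefore has entropy $h_T(\nu)$.

Consider the random past $\bi=(\eps_{-1},\eps_{-2},\dots)\in\Sigma$. Since $\tau_{\bi,n}(x_0)=x_{-n}\in S$, we have $x_0\in\mcls_{\bi}$. Reversing time preserves both the ergodicity and the entropy of a process, so by (b) the law of $\bi$ has no atoms. By Proposition~\ref{prop:countable}, $\#\mcls_{\bi}\le M$ almost surely.

Thus, conditionally on $\bi$, the point $x_0$ takes at most $M$ values. So does the word $(\eps_0,\dots,\eps_{n-1})$, which is a function of $x_0$. By (c) and the chain rule,
\[
n\,h_T(\nu)=H(\eps_0,\dots,\eps_{n-1}\mid\bi)\le\log M\qquad\text{for all }n\ge1 .
\]
This contradicts $h_T(\nu)>0$.
\end{proof}

\subsection{Complexity of \texorpdfstring{$\mcls$}{S}}\label{subsec:complexity}
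We need a \emph{sub-action}, that is, a function $g$ as in the next lemma. The lemma is classical and is usually named after Ma\~n\'e; see \cite{Bou00,CLT01}. We recall the usual proof.

\begin{lem}\label{lem:mane}
There is a Lipschitz function $g:\R/\Z\to\R$ such that
\[
R:=g\circ T-g-f+\beta(f)\ge0 .
\]
\end{lem}

\begin{proof}
Let $F_n=\sum_{k=1}^n(f\circ\tau^k-\beta(f))$ for $n\ge0$. These functions have a common Lipschitz constant $L$, and $F_n$ has period $d^n$. Let $n\ge1$, and let $m$ be an integer with $[m,m+1]\subset\whT^n([0,1])$. Then $x\mapsto\tau^n(x+m)$ has a fixed point $p\in[0,1]$. As $p$ is $T$-periodic,
\[
F_n(p+m)=\sum_{k=0}^{n-1}f(T^k(p))-n\beta(f)\le0 .
\]
These intervals $[m,m+1]$ cover a full period of $F_n$, so $F_n\le L$ on $\R$. Hence $g(x)=\sup\{F_n(x+m):n\ge0,\ m\in\Z\}$ is finite, Lipschitz and $1$-periodic. Taking suprema in $F_{n+1}(\whT(x)+dm)=F_n(x+m)+f(x)-\beta(f)$ gives $R\ge0$.
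\end{proof}

The next lemma is essentially \cite[Lemma~3.5]{GS}, with the same telescoping proof.

\begin{lem}\label{lem:touch}
For each $\bi\in\Sigma$ there is $\gamma_{\bi}\in\R$ such that $h_{\bi}+\gamma_{\bi}\le g$ on $[0,1]$, with equality on $\mcls_{\bi}$.
\end{lem}

\begin{proof}
The function $R$ is continuous and nonnegative, and $\int R\dif\mu=0$. So $R$ vanishes on $S$. For $x,y\in[0,1]$, since $g(\tau_{\bi,n}(y))-g(\tau_{\bi,n}(x))\to0$, telescoping gives
\[
\sum_{n=1}^\infty\big(R(\tau_{\bi,n}(y))-R(\tau_{\bi,n}(x))\big)=(g-h_{\bi})(y)-(g-h_{\bi})(x).
\]
If $x\in\mcls_{\bi}$, the left side is nonnegative for every $y$. So we can take $\gamma_{\bi}=\min_{[0,1]}(g-h_{\bi})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:countable}]
To each $\bi$ with $\#\mcls_{\bi}>M$, assign a family of $M+1$ pairwise disjoint closed intervals in $[0,1]$, with rational endpoints, each of which meets $\mcls_{\bi}$. There are only countably many such families, so it suffices to show that the assignment is injective.

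Suppose that $\bi$ and $\bj$ receive the same family. By Lemma~\ref{lem:touch}, the function
\[
(h_{\bi}+\gamma_{\bi})-(h_{\bj}+\gamma_{\bj})
\]
is nonnegative on $\mcls_{\bi}$ and nonpositive on $\mcls_{\bj}$. It therefore has a zero in each of the $M+1$ intervals. By Rolle's theorem, $h_{\bi}'-h_{\bj}'$ has at least $M$ zeros in $[0,1]$. By Theorem~\ref{thm:trans}, $\bi=\bj$.
\end{proof}

\end{document}
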